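\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\Sph{\mathbb S}
\def\TT{\mathbb T}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cV{\mathcal V}
\def\Fin{\mathrm{Fin}}
\def\Surj{\mathrm{Surj}}
\def\Mod{\mathrm{Mod}}
\def\CAlg{\mathrm{CAlg}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A.\arabic{alemma}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

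\title{Homological uniqueness of the little cubes operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18N70, 55P48, 18M70, 55P60}

\begin{abstract}
We prove that the little $n$-cubes operad $E_n$ is determined by its integral dendroidal homology, taken at the level of chains and with its cooperad structure. For $n\geq 3$, an open reduced infinity-operad of simply connected spaces with the homology of $E_n$ in this sense is equivalent to $E_n$. The same holds for all $n\geq1$ for operads of bounded below spectra. No compatibility with cup products is assumed. In fact we show that for $n\geq 2$ the chain operad of $E_n$ has only one coherently cocommutative diagonal up to equivalence, over the integers, over any field and over the sphere spectrum. The proofs rest on a K\"unneth theorem which holds for arbitrary copresheaves on a category of forests.
\end{abstract}

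\maketitle

\section*{Introduction}

The aim of this paper is to show that the little $n$-cubes operad can be recovered from its homology. By the homology of an infinity-operad we mean the complex of trees of Hoffbeck and Moerdijk \cite{HM}, with integer coefficients and with its cooperad structure, up to quasi-isomorphism. By bar-cobar duality this carries the same information as the differential graded operad of chains. It does not include cup products or Steenrod operations, and in general it is a weak invariant. For example, take the operad with a space $X$ of commutative binary operations and a single operation in each higher arity. Its homology depends only on the homology groups of $X$.

More specifically, let $E_n^\circ$ be the little $n$-cubes operad without its constant. We prove that \emph{for $n\geq3$, any open reduced infinity-operad of simply connected spaces with the homology of $E_n^\circ$ is equivalent to $E_n^\circ$} (Theorem~\ref{ThSpaces}). Without the hypothesis on fundamental groups, and for $n=2$, the conclusion holds after Bousfield--Kan completion at the integers. We also prove that an operad of bounded below spectra with this homology is equivalent to $\Sigma^\infty_+E_n^\circ$ (Theorem~\ref{ThSpectra}). The reason for the first result is that the missing cup products are forced by the operad structure. Up to equivalence, there is only one way to make the cochains of $E_n^\circ$ into a cooperad of $E_\infty$-algebras (Theorem~\ref{ThHopf}).

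The mechanism is already visible for an operad $P$ in sets with $P(0)=P(1)=*$. Let $\mu=\sum a_qq$ be a linear combination of binary operations over a field, with $\sum a_q=1$. The restrictions of $q\circ_1q'$ and $q\circ_2q'$ to the three pairs of inputs are $(q',q,q)$ and $(q,q,q')$. So if $\mu$ is associative, then $a_qa_{q'}=0$ for $q\neq q'$, and $\mu$ is a single operation. Our replacement for this computation is a K\"unneth theorem (Theorem~\ref{ThKunneth}). We show that the maps from $E_m^\circ$ to the dual of a cooperad $K$, suitably normalised, are classified by an $E_{m+1}$-algebra $A(K)$, and that $A(K\otimes K')\simeq A(K)\otimes A(K')$ when $K$ and $K'$ admit constants. Any commutative product on such a $K$, whether or not it respects the constant, then makes $A(K)$ an $E_\infty$-algebra, and this $E_\infty$-algebra classifies the multiplicative maps. Like the duality of \cite{HM}, the K\"unneth theorem holds for arbitrary copresheaves and not only for cooperads.

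Our results should be compared with Mandell's theorems \cite{M1,M2} that a nilpotent space of finite type is determined by its $E_\infty$-algebra of cochains, and with the operadic version of the $p$-adic theory due to Fresse and Guerra \cite{FG}. There the $E_\infty$-structure is part of the data. We use Mandell's $p$-adic theory, and our passage to the integers follows his use of the arithmetic square. Rationally, Fresse and Willwacher \cite{FW} proved that for $n\geq3$ the operad $E_n$ is determined by its homology operad together with its diagonal, and an involution if $4$ divides $n$. In positive characteristic $E_n$ is not formal for $n\geq 2$ (see \cite{BH}), and we work with chains throughout. The classical integral recognition principles, such as Berger's \cite{Be}, ask for a suitable cell decomposition of the operad. For $E_2$, the profinite homotopy automorphisms were determined by Horel \cite{Ho}.

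The appearance of $E_{m+1}$ is a form of the higher Deligne conjecture, and is related to the delooping theorems of Dwyer--Hess \cite{DH} and Boavida de Brito--Weiss \cite{BW}. A rational and infinitesimal precursor of the K\"unneth theorem is Willwacher's description \cite{W} of the deformation complex of $E_n$ as a symmetric algebra on a graph complex. Our proof of the K\"unneth theorem uses Segal's $\Gamma$-spaces \cite{S} instead of graph complexes.

\section{Definitions}\label{S:Def}

We use the language of $\infty$-categories \cite{HTT,HA}, so that limits, colimits and tensor products are derived. Presheaves of spaces on a symmetric monoidal category $\cC$ form a category $\cP(\cC)$, which we equip with the Day convolution. For an $E_\infty$-ring $R$ we write $\Mod_R$ and $\CAlg_R$ for its modules and $E_\infty$-algebras, and $H^i$ for $\pi_{-i}$. The chains and cochains of a space $X$ are denoted by $R[X]$ and $R^X$. A space is of \emph{finite type} if its integral homology groups are finitely generated.

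Operads have one colour. As in \cite{HM}, an operad is \emph{open} if it has no constants and \emph{reduced} if its only unary operation is the identity. An open reduced infinity-operad can be represented by a simplicial operad $P$ with $P(0)=\emptyset$ and $P(1)=*$. For $E_n$ we may take the Fulton--MacPherson model, which has $E_n(0)=E_n(1)=*$. Algebras over $E_n$ are unital, and algebras over $E_n^\circ$ are called non-unital.

We will use a category $\TT^+$ of forests of corollas. Its objects are the finite families $a=(S_i)_{i\in I}$ of finite sets with at least two elements. A morphism from $b=(T_j)_{j\in J}$ to $a$ consists of
\begin{itemize}
\item for each $j$, a rooted tree $\tau_j$ with set of leaves $T_j$ whose vertices have at least two inputs, taken up to isomorphism;
\item an injection $v\mapsto i(v)$ from the set of all vertices of these trees into $I$;
\item for each vertex $v$, an injection from its set of inputs $in(v)$ into $S_{i(v)}$.
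\end{itemize}
The trees are those of the category $\mathbb A$ of \cite{HM}. For an operad $P$ in sets with $P(0)=P(1)=*$, put $P(a)=\prod_iP(S_i)$. A morphism $b\to a$ defines a map $P(a)\to P(b)$, which restricts the $i(v)$-th operation to $in(v)$ by inserting constants, and then composes along the trees. The morphism is determined by this natural map, as one sees by taking $P$ free on $a$. Composition in $\TT^+$ is composition of these natural maps. Explicitly, composing with $a\to a'$ replaces each vertex $v$ by the tree attached to $S_{i(v)}$, pruned down to the leaves $in(v)$.

The category $\TT^+$ is symmetric monoidal under disjoint union. Its unit $1$ is the empty family, which is an initial object. Let $\TT\subset\TT^+$ be the subcategory of morphisms in which all the injections are bijections. Then $\TT^{op}$ is the monoidal envelope of the coloured operad for open reduced operads. So such an operad in $\cC$ is a symmetric monoidal functor $\TT^{op}\to\cC$.

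A \emph{cooperad} in $\cC$ is a symmetric monoidal functor $K:\TT\to\cC$. A \emph{coaugmentation} of $K$ is a monoidal transformation from the constant functor $1$ to $K$. Let $\TT^a$ be the universal symmetric monoidal $\infty$-category containing a coaugmented cooperad. We will not need an explicit description of it. Since the unit of $\TT^+$ is initial, there are symmetric monoidal functors
$$\TT\to\TT^a\to\TT^+ .$$
We call a coaugmented cooperad \emph{unital} if it extends to $\TT^+$. A \emph{Hopf cooperad} over $R$ is a cooperad in $\CAlg_R$. It has a unique coaugmentation, given by the units of its algebras.

\begin{example}
If $P$ is an open reduced operad of finite type and $R$ is a commutative ring, then $R^P$ is a Hopf cooperad. It is unital if $P$ is obtained from an operad with $P(0)=*$ by forgetting the constant. In particular, $R^{E_n^\circ}$ is unital.
\end{example}

Finally, recall from \cite{HM} that the dendroidal homology of $P$ is computed, up to a shift, by the bar construction of the chain operad $\ZZ[P]$. We say that $P$ and $P'$ \emph{have the same homology} if these bar constructions are linked by quasi-isomorphisms of reduced differential graded cooperads of free abelian groups. The cobar construction preserves such quasi-isomorphisms. So bar-cobar duality \cite{GK,GJ,F1,HM} gives an equivalence $\ZZ[P]\simeq\ZZ[P']$ of operads in $\Mod_\ZZ$, and it is in this form that we will use the hypothesis.

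\section{Multiplications}\label{S:Mult}

Fix $m\geq1$. In this section we construct the $E_{m+1}$-algebra which classifies maps out of $E_m^\circ$. This requires making sense of such maps with coefficients which are only $E_{m+1}$-commutative.

We begin with the usual (Duskin) nerve of a monoidal category. Let $\mathfrak c_q$ be the set of words in letters $e_{ij}$, $0\leq i<j\leq q$. Give it the smallest partial order which is compatible with concatenation and satisfies $e_{ik}\leq e_{ij}e_{jk}$. If $e_{ii}$ is read as the empty word, the $\mathfrak c_q$ form a cosimplicial monoidal category. For a monoidal $\infty$-category $\cV$, let $M_q\cV$ be the space of monoidal functors $\mathfrak c_q\to\cV$. The functor $M$ preserves limits. So by additivity \cite[5.1.2.2]{HA} it sends $E_{m+1}$-monoidal categories to $E_m$-monoids in simplicial spaces. For a monoid $R$ in spaces, $MR$ is the simplicial bar construction $B_\bullet R$.

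\begin{lemma}\label{LemNerve}
Let $\cV'\to\cV$ be a monoidal functor which is a right fibration. The fibre of $M_q\cV'\to M_q\cV$ over a simplex $(a_{ij})$ is the product of the fibres of $\cV'$ over the objects $a_{i-1,i}$.
\end{lemma}

\begin{proof}
Every word lies below a unique word in the letters $e_{i-1,i}$. Hence the inclusion of the free monoid on these letters into $\mathfrak c_q$ is a right adjoint. This inclusion and its powers are therefore cofinal, and so left orthogonal to right fibrations. Thus monoidal lifts over $\mathfrak c_q$ are the same as monoidal lifts over the free monoid.
\end{proof}

For a map $f:S\to T$ of finite sets, let $[f]\in\TT^+$ be the family of those fibres of $f$ which have at least two elements. We write $[S]$ for $[S\to*]$. Operadic composition gives coassociative morphisms $[gf]\to[f]\otimes[g]$. Writing $N$ for the Rezk nerve, we obtain maps of commutative monoids
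$$N\Fin\to M\TT^+,\qquad N\Surj\to M\TT,$$
where $\Surj\subset\Fin$ is the subcategory of surjections.

An $E_{m+1}$-algebra $\Psi$ in $\cP(\TT^+)$ defines an $E_{m+1}$-monoidal right fibration $\TT^+/\Psi\to\TT^+$. Put
$$\cE^+(\Psi)=N\Fin\times_{M\TT^+}M(\TT^+/\Psi).$$
By Lemma~\ref{LemNerve} this is an $E_m$-monoid in Segal spaces. Its objects are the finite sets, and its space of morphisms over $f$ is $\Psi[f]$. Composition is the map $\Psi[f]\times\Psi[g]\to\Psi([f]\otimes[g])\to\Psi[gf]$. For an algebra $\Psi$ in $\cP(\TT)$, we define $\cE(\Psi)$ over $N\Surj$ in the same way.

Let $\cD$ be the $E_m$-monoidal envelope of $E_m$ \cite[2.2.4]{HA}, the $\infty$-category of finite disjoint unions of discs in $\mathbb R^m$. It is freely generated by an $E_m$-algebra $x$, the single disc, and its space of objects is the free $E_m$-space on $x$. Taking components gives an $E_m$-monoidal functor $\cD\to\Fin$. The part $\cD^\circ$ over $\Surj$ is freely generated by a non-unital algebra.

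Let $\Str^+(\Psi)$ be the space of maps of $E_m$-monoids $N\cD\to\cE^+(\Psi)$ over $N\Fin$. Similarly, let $\Str(\Psi)$ be the space of such maps $N\cD^\circ\to\cE(\Psi)$ over $N\Surj$. A Segal space is the same as an $\infty$-category, its completion, with an essentially surjective map from a space of objects. So by the two freeness properties, $\Str^+(\Psi)$ is the space of $E_m$-algebra structures on the one-point set $x$ in the completion of $\cE^+(\Psi)$. In the same way, $\Str(\Psi)$ is the space of non-unital structures. There is no condition over $\Fin$, because the endomorphism operad of a point is terminal there.

\begin{lemma}\label{LemStr}
(i) If $\Psi$ is a commutative algebra in $\cP(\TT)$, then $\Str(\Psi)$ is naturally equivalent to the space of operad maps from $E_m^\circ$ to the open operad $S\mapsto\Psi[S]$.

(ii) For an algebra $\Psi$ in $\cP(\TT^+)$, the map $\Str^+(\Psi)\to\Str(\Psi|_\TT)$ is an inclusion of components. Its image consists of the structures whose product $\mu\in\pi_0\Psi[\{1,2\}]$ has invertible image $\deg\mu$ in the monoid $\pi_0\Psi(1)$.

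(iii) If $\Psi$ is constant with value an $E_{m+1}$-space $R$, then taking the unit of a structure identifies $\Str^+(R)$ with the space $R^\times$ of invertible elements.
\end{lemma}

\begin{proof}
(i) We have to identify the endomorphism operad of $x$ with the operad $S\mapsto\Psi[S]$. The two have the same spaces and, up to natural homotopy, the same structure maps. It remains to see that there is no choice of higher coherences. The functor $\Psi\mapsto\prod_i\Psi[S_i]$ is corepresented by a free commutative algebra. So the space of natural operations $\prod_i\Psi[S_i]\to\Psi[S]$ is
$$\coprod_{(r_i)}\TT\Big([S],\bigotimes_i[S_i]^{\otimes r_i}\Big)_{h\prod\Sigma_{r_i}}.$$
Both operad structures use only the summands where all $r_i=1$. These are closed under composition and are discrete.

(ii) By \cite[5.4.4.5]{HA}, the unital structures are those components of the space of non-unital ones which admit a unit up to homotopy. For $e\in\pi_0\Psi(1)$, both $\mu(e,-)$ and $\mu(-,e)$ are equal to $e\cdot\deg\mu$.

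(iii) Here $\cE^+(R)=N\Fin\times B_\bullet R$, so we are considering algebra structures on the unit object of a category with one object. By the computation in (ii), the unit map of such an algebra is invertible. Algebras with invertible unit map are initial \cite[3.2.1.9]{HA}, so the fibre over each point of $R^\times$ is contractible.
\end{proof}

Now let $\Psi$ be an $E_{m+1}$-algebra in $\cP(\TT^a)$. The coaugmentation gives a map from $\Psi|_\TT$ to the constant presheaf $\Psi(1)$. We define
$$F(\Psi)=\mathrm{fibre}\big(\Str(\Psi|_\TT)\to\Str(\Psi(1))\big),$$
where the base point is the image of $\Str(*)=*$. If $\Psi$ is restricted from $\TT^+$, then Lemma~\ref{LemStr} gives
\begin{equation}\label{EqF}
F(\Psi)\simeq\text{the fibre over $1$ of the unit }\Str^+(\Psi)\to\Psi(1)^\times .
\end{equation}
By Lemma~\ref{LemNerve}, the functor $F$ preserves limits and is accessible. Hence it is corepresented by an $E_{m+1}$-algebra $W$ in $\cP(\TT^a)$ \cite[5.5.2.7]{HTT}.

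\begin{notation}
We write $\cT=\TT^a/W$ for the category of elements of $W$. For any functor $K$ defined on $\TT^a$ or on $\TT^+$, we put
$$A(K)=\colim_{\cT}K .$$
\end{notation}

\begin{prop}\label{PropRep}
Let $\cC$ be a symmetric monoidal $\infty$-category with colimits of shape $\cT$, preserved by the tensor product in each variable. Let $K$ be a coaugmented cooperad in $\cC$. Then $A(K)$ is an $E_{m+1}$-algebra, and for any $E_{m+1}$-algebra $R$ in $\cC$,
$$\Map_{E_{m+1}}(A(K),R)\simeq F\big(\Map_\cC(K(-),R)\big).$$
For a symmetric monoidal functor $\Phi$ between two such categories, the comparison map $A(\Phi K)\to\Phi A(K)$ is a map of algebras compatible with these equivalences.
\end{prop}

\begin{proof}
Enlarging the universe if necessary, we can embed $\cC$ as a full symmetric monoidal subcategory, closed under colimits of shape $\cT$, of a cocomplete category whose tensor product preserves all colimits \cite[4.8.1.10]{HA}. So assume that $\cC$ is of this kind. Then $K$ extends to a symmetric monoidal functor on $\cP(\TT^a)$ which sends $W$ to $A(K)$ and has right adjoint $R\mapsto\Map(K(-),R)$. This adjunction lifts to algebras. The comparison map corresponds to the map of algebras $W\to\Map(K,A(K))\to\Map(\Phi K,\Phi A(K))$.
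\end{proof}

\section{K\"unneth theorem}\label{S:Kunneth}

For two functors $K$ and $K'$ with values in modules, the diagonal of $\cT$ induces a map $A(K\otimes K')\to A(K)\otimes A(K')$, where $K\otimes K'$ is the pointwise tensor product.

\begin{theorem}\label{ThKunneth}
The category $\cT$ is weakly contractible. For any commutative ring $R$ and any two functors $K,K':\TT^+\to\Mod_R$, the map
$$A(K\otimes K')\to A(K)\otimes A(K')$$
is an equivalence.
\end{theorem}

We first treat functors which come from $\Gamma$-spaces, and then show that these generate all the others.

By a \emph{$\Gamma$-space} we mean any functor $K$ from finite pointed sets to spaces, and we write $K(S)$ for its value on $S_+$. We call $K$ \emph{reduced} if $K(S)=*$ whenever $|S|\leq1$. A reduced $\Gamma$-set defines a symmetric monoidal functor $a\mapsto\prod_iK(S_i)$ on $\TT^+$, as follows. Given a morphism $b\to a$ and a vertex $v$ of $\tau_j$, there is a pointed map $(T_j)_+\to(S_{i(v)})_+$. It sends a leaf above an input of $v$ to that input, and every other leaf to the base point. These maps give the coordinates $i(v)$ of $K(b)\to K(a)$, and the remaining coordinates are base points. This respects composition, because the map belonging to a vertex which disappears under pruning factors through $\{1\}_+$.

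For any $\Gamma$-space $K$, we define an $E_m$-monoid $X_\bullet(K)$ in simplicial spaces over $N\cD$. Its fibre over a chain of discs with sets of components $S_0\to\dots\to S_q$ is
$$\prod_{t\in S_q}K\big((S_0)_t\big),$$
where $(S_0)_t$ is the fibre over $t$. The simplicial operators are induced by the pointed maps $((S_0)_t)_+\to((S_i)_u)_+$, for $i\leq j$ and $u\in S_j$ over $t$. Such a map sends an element to its image if that lies over $u$, and to the base point otherwise. Let $B^m$ be the left adjoint to the functor $\Omega^m$ from pointed spaces to $E_m$-spaces, and put
$$\Lambda(K)=B^m|X_\bullet(K)|.$$
Recall that $B^m$ preserves finite products, and sends the free $E_m$-space on $Y$ to $\Sigma^mY_+$.

\begin{lemma}\label{LemDeloop}
For a reduced $\Gamma$-set $K$ there is a natural equivalence $B^{m+1}A(K)\simeq\Lambda(K)$.
\end{lemma}

\begin{proof}
Let $\TT_K$ be the symmetric monoidal category of pairs $(a,\kappa)$ with $a\in\TT^+$ and $\kappa\in K(a)$. The fibre of $M_q\TT_K\to M_q\TT^+$ over $(a_{ij})$ is the set $K(a_{0q})$. For a simplicial space $Z$ over $M\TT^+$, write $Z_K$ for its pullback to $M\TT_K$. Then $(N\cD)_K=X_\bullet(K)$.

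Let $R$ be an $E_{m+1}$-space and put $\Psi=\Map(K(-),R)$. Evaluation is an $E_{m+1}$-monoidal functor $\TT_K\times_{\TT^+}\TT^+/\Psi\to R$. It induces a natural map
\begin{equation}\label{EqEv}
\{\text{lifts of $Z$ to }M(\TT^+/\Psi)\}\longrightarrow\Map(Z_K,B_\bullet R).
\end{equation}
We claim that this is an equivalence. Both sides send colimits in $Z$ to limits, so we may take $Z$ to be a $q$-simplex $(a_{ij})$. By Lemma~\ref{LemNerve} the left-hand side is then $\prod_iR^{K(a_{i-1,i})}$. This is also the space of maps to $B_\bullet R$ from the part of $Z_K$ over the spine of $Z$. The rest of $Z_K$ is obtained by induction on $j-i\geq2$. For each $\kappa\in K(a_{ij})$ one attaches a simplex with vertices $i,\dots,j$ along the union of its first and last faces. Since $B_\bullet R$ is a Segal space, these attachments do not change the mapping space. This proves the claim.

The analogue of (\ref{EqEv}) for $E_m$-monoids $Z$ and their maps is also an equivalence. Indeed, both sides send geometric realisations to limits, so we may assume that $Z$ is free on some $Z'$. Since $K$ is monoidal, $Z_K$ is then free on $Z'_K$, and we are in the previous case. In particular,
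$$\Str^+(\Psi)\simeq\Map_{E_m}(X_\bullet(K),B_\bullet R).$$

Now take $R=\Omega^{m+1}V$ for a pointed space $V$. Then $B_\bullet R$ is the \v Cech nerve of $*\to BR$, and $X_0(K)$ is free on $x$. So a point of $\Str^+(\Psi)$ is an $E_m$-map $g:|X_\bullet(K)|\to BR$ together with a path from $g(x)$ to the base point. Its unit is the loop formed by this path and the image of the edge $\emptyset\to x$. By (\ref{EqF}) we get $F(\Psi)\simeq\Map_{E_m}(|X_\bullet(K)|,BR)$. The same edge shows that $|X_\bullet(K)|$ is connected, so we may replace $BR$ by $\Omega^mV$. Thus $B^{m+1}A(K)$ and $\Lambda(K)$ corepresent the same functor of $V$.
\end{proof}

\begin{lemma}\label{LemProd}
If $K$ and $K'$ are $\Gamma$-spaces with $K(\emptyset)=K'(\emptyset)=*$, then the map $\Lambda(K\times K')\to\Lambda(K)\times\Lambda(K')$ is an equivalence.
\end{lemma}

\begin{proof}
The $E_m$-space $X_q(K)$ is free on its part over the chains for which $S_q$ is a point. That part is the colimit of $K(S_0)$ over the space of such chains. It follows that $\Lambda$ preserves colimits. So both sides of our map preserve weakly contractible colimits in each variable. If $K(\emptyset)=*$, the category of elements of $K$ has an initial object, so $K$ is a weakly contractible colimit of the corepresentable functors $K_I(S)=(S_+)^I$. Since $K_I\times K_J=K_{I\sqcup J}$, it suffices to prove that the projections induce an equivalence
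\begin{equation}\label{EqPower}
|X_\bullet(K_I)|\to|X_\bullet(K_{\{1\}})|^I .
\end{equation}

A point of $X_q(K_I)$ is a chain in $\cD$ together with subsets $A_i\subset S_0$, for $i\in I$, each of which maps injectively to $S_q$. Fix a family $A=(A_i)$ of finite sets, and let $\Fin_A$ be the category of finite sets $S$ equipped with injections $\alpha_i:A_i\to S$. Then $X_\bullet(K_I)$ is the sum, over all cardinalities of the $A_i$, of the homotopy orbits of $N(\cD\times_\Fin\Fin_A)$ under the permutations of the $A_i$.

Let $\mathcal U$ be the poset of those open subsets of $\mathbb R^m$ which are finite disjoint unions of discs. The functor $\mathcal U\to\cD$ is a localisation \cite[Prop.~2.19]{AF}. Localisations are stable under pullback along left and right fibrations \cite[Prop.~2.1.4]{Hi}. The functor $\Fin_A\to\Fin$ is the inclusion of a sieve in the category of finite sets under $\coprod A_i$, followed by a left fibration. Hence $\cD\times_\Fin\Fin_A$ has the same classifying space as the poset $\mathcal U_A=\mathcal U\times_\Fin\Fin_A$.

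To $(U,\alpha)\in\mathcal U_A$ we assign the contractible open set
$$\prod_i\prod_{s\in A_i}\alpha_i(s)\ \subset\ \prod_i\Conf_{A_i}(\mathbb R^m),$$
where $\alpha_i(s)$ is viewed as a component of $U$. For a given family $c$ of configurations, the poset of those $(U,\alpha)$ whose open set contains $c$ is cofiltered. One sees this by taking small discs around the points which occur in $c$. By \cite[A.3.1]{HA} we get $|\mathcal U_A|\simeq\prod_i\Conf_{A_i}(\mathbb R^m)$, compatibly with the projections to the factors. So (\ref{EqPower}) is an equivalence.
\end{proof}

Let us call a simplicial reduced $\Gamma$-set \emph{connected} if it is trivial in simplicial degree zero.

\begin{lemma}\label{LemGen}
The functors $\ZZ[K]$, for connected $K$, generate the category of functors $\TT^+\to\Mod_\ZZ$ under colimits, shifts and retracts.
\end{lemma}

\begin{proof}
It suffices to obtain the functors $\ZZ[\TT^+(b,-)]$. Call a morphism an \emph{inclusion} if all its trees are corollas. A morphism $b\to a$ with trees $\tau=(\tau_j)$ is the same as an inclusion $b_\tau\to a$, where $b_\tau$ is the family of the sets $in(v)$. Composing with $a\to a'$ does not decrease the number of vertices. It preserves this number exactly when $b_\tau\to a'$ is again an inclusion, and then it does not change $\tau$. So the number of vertices defines a finite filtration of $\ZZ[\TT^+(b,-)]$. Its quotients are sums of functors
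$$\Delta_c=\ZZ[\TT^+(c,-)]/(\text{morphisms which are not inclusions}).$$

Let $c=(T_1,\dots,T_r)$. Define a reduced $\Gamma$-set $K^j$ by letting $K^j(S)$ consist of the injections $T_j\to S$ and a base point. A pointed map $S_+\to S'_+$ acts by composition if the composite is an injection into $S'$, and gives the base point otherwise. Then $K=S^1\wedge\bigvee_jK^j$ is connected, and
$$\ZZ[K(a)]=\bigotimes_i\Big(\ZZ\oplus\bigoplus_j\widetilde\ZZ[S^1\wedge K^j(S_i)]\Big)$$
as simplicial abelian groups, where $\widetilde\ZZ$ is spanned by the differences $\kappa-*$. Grade this by $\mathbb N^r$, counting the tensor factors of each type $j$.

Given a tree with leaves $S_i$ and an injection $T_j\to S_i$, there is at most one vertex $v$ for which $T_j$ maps injectively to $in(v)$, because $|T_j|\geq2$. So a morphism of $\TT^+$ sends an element of $K(S_i)$ to a family with at most one entry different from the base point. It therefore preserves the grading. The summand of degree $(1,\dots,1)$ is $\widetilde\ZZ[S^1]^{\otimes r}\otimes\Delta_c$. Thus a shift of $\Delta_c$ is a retract of $\ZZ[K]$.
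\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThKunneth}]
The functor $F$ is contractible on constant presheaves, by its definition. So $|\cT|=A(*)$ is the initial $E_{m+1}$-space, which is a point.

Let $K$ be connected, with $\Gamma$-sets $K_q$ of $q$-simplices. Then $A(K)$ is the realisation of the spaces $A(K_q)$, and is connected because $A(K_0)=*$. By Lemma~\ref{LemDeloop} and the recognition theorem for iterated loop spaces, $A(K)\simeq\Omega^{m+1}\Lambda(K)$ naturally in $K$. So Lemma~\ref{LemProd} gives $A(K\times K')\simeq A(K)\times A(K')$ for connected $K$ and $K'$. Taking chains proves the theorem for the pair $R[K]$, $R[K']$. Both sides of the K\"unneth map are exact and preserve colimits in each variable, so the general case follows from Lemma~\ref{LemGen}.
\end{proof}

\section{Hopf cooperads}\label{S:Hopf}

For a Hopf cooperad $K$ over $R$ there are two colimits to consider. We keep the notation $A(K)$ for the colimit over $\cT$ in $\Mod_R$, and write $C(K)$ for the colimit in $\CAlg_R$. Both commute with extension of scalars.

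\begin{prop}\label{PropHopf}
(i) For $R'\in\CAlg_R$, the space of $E_\infty$-maps $C(K)\to R'$ is equivalent to the space of maps of Hopf cooperads $R'\otimes_RK\to R'^{E_m^\circ}$.

(ii) Suppose that $R$ is a commutative ring and that the coaugmented cooperad of modules underlying $K$ is unital. Then $A(K)\to C(K)$ is an equivalence of $E_{m+1}$-algebras.
\end{prop}

\begin{proof}
(i) The tensor product in $\CAlg_R$ is the coproduct, and so it preserves weakly contractible colimits. Hence Proposition~\ref{PropRep} applies. In a cocartesian monoidal category, $E_{m+1}$-algebras are the same as objects \cite[2.4.3.9]{HA}. By Lemma~\ref{LemStr}(i), maps $C(K)\to R'$ are therefore operad maps $E_m^\circ\to\Map_{\CAlg_R}(K,R')$. We can transpose these, because $X\mapsto R'^X$ sends products of finite complexes to coproducts.

(ii) The map is one of algebras by Proposition~\ref{PropRep}. Its source and target are defined for all functors $\TT^a\to\CAlg_R$, and commute with geometric realisations. Using the pointwise bar resolution by free algebras, we may thus replace $K$ by $\mathrm{Sym}(L)$, where $L$ is obtained from $K$ by iterating $\mathrm{Sym}$. As a functor to modules, $L$ extends to $\TT^+$. For $\mathrm{Sym}(L)$ the map in question is
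$$\bigoplus_{r\geq0}A(L^{\otimes r})_{h\Sigma_r}\to\bigoplus_{r\geq0}\big(A(L)^{\otimes r}\big)_{h\Sigma_r},$$
which is an equivalence by Theorem~\ref{ThKunneth}.
\end{proof}

Note that (ii) asks for no compatibility between the products of $K$ and its extension to $\TT^+$.

We next recall some $p$-adic homotopy theory, due to Mandell \cite{M1}, in the form given by Lurie \cite[\S\S2--3]{DAG13}. The functor of continuous cochains $Y\mapsto\FF_p^Y$ on $p$-profinite spaces is conservative, and sends limits to colimits of $E_\infty$-algebras. The algebra $\FF_p^Y$ has no cohomology in negative degrees, and its cotangent complex over $\FF_p$ vanishes. Its $H^0$ is spanned by idempotents, and every ring map from $H^0$ to $\FF_p$ is evaluation at a point of $Y$. For spaces $X$ of finite type, the $p$-profinite completion $\widehat X$ preserves finite products and has the same cochains as $X$. We write $X^\wedge_p$ for its space of points.

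\begin{prop}\label{PropModp}
Let $P$ be an open reduced operad of finite type, and let $Y$ be the limit of $\widehat P$ over $\cT^{op}$. Then $C(\FF_p^P)\simeq\FF_p^Y$. The points of $Y$ are the operad maps $E_m^\circ\to P^\wedge_p$, and evaluation at such a point classifies the induced map of Hopf cooperads.
\end{prop}

\begin{proof}
Apply Proposition~\ref{PropRep} to the opposite of the category of $p$-profinite spaces and to the cochain functor, as in the proof of Proposition~\ref{PropHopf}(i).
\end{proof}

Finally, we need to recognise equivalences. A point of $F(\Psi)$ gives maps $E_m(S)\to\Psi[S]$, naturally in $\Psi$. So an $E_{m+1}$-map $\psi:A(K)\to R'$, with $R'$ commutative, has components
$$\psi_S:R'\otimes_R K[S]\to R'^{E_m(S)} .$$
They are obtained by applying $\psi$ to universal maps $K[S]\to A(K)^{E_m(S)}$.

\begin{lemma}\label{LemDet}
Let $R$ be $\ZZ$ or a field, and suppose that $K[S]\simeq R^{E_m(S)}$ as modules. Then there is an element $d_S\in H^0A(K)$ with the following property. If $R'$ is discrete or rational, then $\psi_S$ is an equivalence if and only if $\psi(d_S)$ is invertible.
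\end{lemma}

\begin{proof}
The homology of $E_m(S)$ is free and finitely generated. So the universal map is given by a square matrix over the graded commutative ring $\pi_*A(K)$. Let $d_S$ be the product of the determinants of the two diagonal blocks belonging to the even and to the odd basis elements. The remaining entries have odd degree, so their images generate a nilpotent ideal of $\pi_*R'$.
\end{proof}

\section{Uniqueness theorems}\label{S:Unique}

We can now prove the three results announced in the introduction. We write $\Sph$ for the sphere spectrum, and $\ZZ_\infty$ for the Bousfield--Kan completion \cite{BK}. This completion preserves finite products and does not change nilpotent spaces.

\begin{theorem}\label{ThHopf}
Let $n\geq2$, and let $R$ be a field, $\ZZ$ or $\Sph$. If a Hopf cooperad $K$ over $R$ is equivalent to $R^{E_n^\circ}$ as a cooperad of modules, then it is equivalent to $R^{E_n^\circ}$ as a Hopf cooperad.
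\end{theorem}

\begin{theorem}\label{ThSpaces}
Let $n\geq2$, and let $P$ be an open reduced infinity-operad with the same homology as $E_n^\circ$. Then $\ZZ_\infty P\simeq\ZZ_\infty E_n^\circ$ as operads. In particular, for $n\geq3$, an open reduced infinity-operad of simply connected spaces is equivalent to $E_n^\circ$ if and only if it has the same homology.
\end{theorem}

\begin{theorem}\label{ThSpectra}
Let $n\geq1$, and let $O$ be an open reduced operad of bounded below spectra. If $\ZZ\otimes O\simeq\ZZ[E_n^\circ]$ as operads in $\Mod_\ZZ$, then $O\simeq\Sigma^\infty_+E_n^\circ$.
\end{theorem}

We start with two preparations. The first concerns $\Sph$. Since the positive stable stems are finite, its Postnikov tower can be refined to a tower $\dots\to R_1\to R_0=\ZZ$ of square-zero extensions
\begin{equation}\label{EqTower}
R_{i+1}=R_i\times_{\FF_p\oplus\FF_p[j+1]}\FF_p,
\end{equation}
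where $p$ and $j\geq1$ depend on $i$ \cite[7.4.1]{HA}.

For the second, take $m=n\geq2$ in the previous sections. Let $R$ be $\ZZ$ or a field, and put $K_0=R^{E_n^\circ}$. Let $K$ be a Hopf cooperad with an equivalence $f:K\to K_0$ of cooperads of modules. We may assume that $f$ respects coaugmentations. Indeed, a coaugmentation of $K_0$ is a map from $E_n^\circ$ to the discrete operad which is $R$ in each arity. As the spaces $E_n(r)$ are connected, it is given by $c^{r-1}$ in arity $r$, for some $c\in R$. For the coaugmentation coming from $K$, the element $c$ is invertible, since the unit of an algebra which is free of rank one is a generator. So we can rescale $f$ by $c^{1-r}$ in arity $r$.

In particular, $K$ is unital as a cooperad of modules. By Proposition~\ref{PropHopf} we obtain a map of $E_{n+1}$-algebras
\begin{equation}\label{EqPhi}
\varphi:\ C(K)\simeq A(K)\simeq A(K_0)\simeq C(K_0)\to R,
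\end{equation}
where the last map classifies the identity of $K_0$. The components of $\varphi$ are those of $f$, so all the elements $\varphi(d_S)$ are invertible. By Proposition~\ref{PropHopf}(i) and Lemma~\ref{LemDet}, \emph{any $E_\infty$-map $C(K)\to R$ which agrees with $\varphi$ on $H^0$ classifies an equivalence of Hopf cooperads $K\to K_0$}. We will construct such a map using the lemmas of the appendix.

\begin{proof}[Proof of Theorem~\ref{ThHopf}]
Write $C=C(K)$. If $R$ is a field of characteristic zero, the required map exists by Lemma~\ref{ARetract}. If $R$ is a field of characteristic $p$, then (\ref{EqPhi}) and Proposition~\ref{PropModp} show that $C$ is equivalent to some $R\otimes\FF_p^Y$ as an $E_{n+1}$-algebra. So $C$ has no cohomology in negative degrees, and $H^0C$ is spanned by idempotents. The required map then exists by Lemma~\ref{ACoconn}.

Now let $R=\ZZ$, and put $\widehat\QQ=\QQ\otimes\widehat\ZZ$. By the case of fields, there are $E_\infty$-maps $y_0:C\to\QQ$ and $y_p:C\to\FF_p$ which agree with $\varphi$ on $H^0(\QQ\otimes C)$ and on $H^0(\FF_p\otimes C)$ respectively. Moreover, $\FF_p\otimes K\simeq\FF_p\otimes K_0$ as Hopf cooperads. So $\FF_p\otimes C$ is the $E_\infty$-algebra of cochains on a $p$-profinite space. By Lemma~\ref{APadic}, each $y_p$ lifts uniquely to $\ZZ_p$, and the lift agrees with $\varphi$ on $H^0C$. Together the lifts give a map $\hat y:C\to\widehat\ZZ$.

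We claim that $y_0$ and $\hat y$ become homotopic as $E_\infty$-maps $C\to\widehat\QQ$. Both agree with $\varphi$ on $H^0$, so both factor through the algebra $G$ obtained from $\QQ\otimes C$ by inverting all the $d_S$. By Lemma~\ref{LemDet}, $G$ corepresents the functor which sends $R'\in\CAlg_\QQ$ to the space of equivalences of Hopf cooperads $R'\otimes K\to R'\otimes K_0$. The equivalence $y_0$ identifies this space with the automorphism group of $R'\otimes K_0$. Hence $\pi_*G$ is a graded commutative Hopf algebra. Our two maps agree on $\pi_*G$, because their target is discrete. So the claim follows from Lemma~\ref{AGroup}. Since $\ZZ=\QQ\times_{\widehat\QQ}\widehat\ZZ$, we obtain an $E_\infty$-map $C\to\ZZ$ which agrees with $\varphi$ on $H^0$.

Finally, let $R=\Sph$. The previous case gives an $E_\infty$-map $C\to\ZZ$ which classifies an equivalence over $\ZZ$. The cotangent complex of each $\FF_p\otimes C$ over $\FF_p$ vanishes, so this map lifts through the tower (\ref{EqTower}). The lift classifies a map $K\to\Sph^{E_n^\circ}$. In each arity this is a homology equivalence of finite spectra, and hence an equivalence.
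\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThSpaces}]
For a connected space $X$ of finite type and a commutative ring $R'$, put $X_{R'}=\Map_{\CAlg_\ZZ}(\ZZ^X,R')$. Evaluation of cochains and Lemma~\ref{APadic} give natural maps $X^\wedge_p\to X_{\FF_p}\simeq X_{\ZZ_p}$. The arithmetic square, in the form used in \cite{M2}, gives a natural equivalence
\begin{equation}\label{EqArith}
\ZZ_\infty X\simeq X_\QQ\times_{X_{\widehat\QQ}}\prod_pX^\wedge_p .
\end{equation}
To recall why, note first that $X$ itself is this pullback if it is an Eilenberg--Mac\,Lane space of a finitely generated abelian group. The same follows for nilpotent $X$ by induction on a principal Postnikov tower, using the Eilenberg--Moore theorem. In general, the Bousfield--Kan tower of $X$ consists of nilpotent spaces of finite type, and the colimit of their cochains is $\ZZ^X$. So each term of (\ref{EqArith}) is the limit of the corresponding terms for this tower.

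By hypothesis, the spaces of $P$ are connected and of finite type, and $K=\ZZ^P$ is equivalent to $K_0$ as a cooperad of modules. We run the previous proof for this $K$. By Proposition~\ref{PropModp}, we can choose each $y_p$ to be evaluation at an operad map $E_n^\circ\to P^\wedge_p$. The corresponding map of $p$-profinite operads is an equivalence on cochains, so it gives an equivalence $(E_n^\circ)^\wedge_p\to P^\wedge_p$. The product of these equivalences lies over the equivalence $(E_n^\circ)_{\widehat\QQ}\to P_{\widehat\QQ}$ defined by $\hat y$. Similarly, $y_0$ defines an equivalence $(E_n^\circ)_\QQ\to P_\QQ$.

The homotopy between $y_0$ and $\hat y$ over $\widehat\QQ$ makes these maps into an equivalence between the two diagrams of operads on the right of (\ref{EqArith}). Hence $\ZZ_\infty E_n^\circ\simeq\ZZ_\infty P$. For the last assertion, note that the spaces of $E_n$ are simply connected when $n\geq3$, and that equivalent operads have the same homology.
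\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThSpectra}]
For an $E_\infty$-ring $R'$, let $J(R')$ be the space of operad maps $E_n^\circ\to\Omega^\infty(R'\otimes O)$. The functor $J$ preserves pullbacks. It also preserves the limit of the tower (\ref{EqTower}), because the spectra of $O$ are bounded below. The given equivalence is a point of $J(\ZZ)$. A lift of it to $J(\Sph)$ is a map $\Sigma^\infty_+E_n^\circ\to O$ which is a homology equivalence, and hence an equivalence.

Let $k=\FF_p$ and $k'=k\oplus k[j+1]$, and let $u\in J(k)$ be the reduction of the given point. By (\ref{EqTower}), it suffices to show that the fibre of $J(k')\to J(k)$ over $u$ is connected. This fibre depends only on $k\otimes O$. So we may replace $k\otimes O$ by $k[E_n^\circ]$ and $u$ by the identity.

Take $m=n$ and $C=C(k^{E_n^\circ})=k^Y$, as in Proposition~\ref{PropModp}. By Lemma~\ref{LemStr}(i) and Propositions~\ref{PropRep} and~\ref{PropHopf}, for every $R'\in\CAlg_k$ there is a natural fibre sequence
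$$\Map_{E_{n+1}}(C,R')\to J(R')\to\Str(\Omega^\infty R').$$
We compare these sequences for $k'$ and $k$. On the right, the fibre is $K(k,j+1)$ by Lemma~\ref{LemStr}(ii) and (iii), and this is connected. On the left, the fibre over $u$ is $\Map_k(L,k[j+1])$, where $L$ is the module of $E_{n+1}$-indecomposables of the augmented algebra $C$. By \cite{BM,Fr}, $k\oplus L[n+1]$ is the $(n+1)$-fold bar construction of $C$. Since $u$ is evaluation at a point of $Y$, this bar construction is $k^{\Omega^{n+1}Y}$. So $L$ lies in cohomological degrees at least $n+1$, and $\Map_k(L,k[j+1])$ is connected as well.
\end{proof}

\begin{remark}
Fresse \cite{F2} proved that the integral chain operad of $E_n^\circ$ is Koszul self-dual up to suspension. Ching and Salvatore \cite{CS} later proved the same in spectra, for the duality of \cite{C}. Theorem~\ref{ThSpectra} shows that this is an instance of a general fact: every identification with $E_n^\circ$ at the level of integral chains lifts to bounded below spectra.
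\end{remark}

\section*{Appendix: Points of $E_\infty$-algebras}

We collect here four facts about maps from an $E_\infty$-algebra to a discrete ring. The first uses a retraction of operads, in the spirit of \cite{CPRW}.

\begin{alemma}\label{ARetract}
Let $k$ be a field of characteristic zero, let $C\in\CAlg_k$, and let $\varphi:C\to k$ be a map of $E_d$-algebras with $d\geq2$. Then some $E_\infty$-map $C\to k$ has the same underlying map of modules as $\varphi$.
\end{alemma}

\begin{proof}
The operad $\QQ[E_d]$, including its constant, is formal \cite{Ko,LV,FW}. Its homology in degree zero is the commutative operad. So the map from $\QQ[E_d]$ to the commutative operad has a section. Restriction along this section sends $E_d$-algebras to $E_\infty$-algebras and preserves underlying modules. It is left inverse to the forgetful functor, and we apply it to $\varphi$.
\end{proof}

\begin{alemma}\label{ACoconn}
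Let $k$ be a field and $C\in\CAlg_k$. Suppose that $H^iC=0$ for $i<0$ and that $H^0C$ is spanned by idempotents. Then every map of algebras $h:H^0C\to k$ is induced by an $E_\infty$-map $C\to k$.
\end{alemma}

\begin{proof}
After inverting the idempotents $e$ with $h(e)=1$, we may assume that $H^0C=k$. By \cite[\S4.1]{DAG8}, $C$ is then obtained from $k$ by a sequence of pushouts along maps $\mathrm{Sym}(V)\to k$, with $V$ in strictly positive cohomological degrees. Every map $V\to k$ is null, so a map to $k$ extends over each of these pushouts.
\end{proof}

\begin{alemma}\label{APadic}
Let $C\in\CAlg_\ZZ$, and suppose that $\FF_p\otimes C\simeq\FF_p^Y$ for a $p$-profinite space $Y$. Then $\Map_{\CAlg_\ZZ}(C,\ZZ_p)\to\Map_{\CAlg_\ZZ}(C,\FF_p)$ is an equivalence. Moreover, two maps of associative $\ZZ$-algebras $C\to\ZZ_p$ which agree on $H^0(\FF_p\otimes C)$ agree on $H^0C$.
\end{alemma}

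\begin{proof}
The first statement follows from the vanishing of the cotangent complex of $\FF_p^Y$. For the second, put $H_j=H^0(\ZZ/p^j\otimes C)$. We show by induction that $H_j$ is spanned by idempotents and maps onto $H_1$. The connecting map $H_j\to H^1(\FF_p\otimes C)$ is a derivation, so it vanishes on idempotents. Hence $H_{j+1}\to H_j$ is onto. Its kernel is the image of $H_1$, which is $p^jH_{j+1}$. This ideal has square zero, so idempotents lift, and their lifts span $H_{j+1}$. Finally, the image of an idempotent in $\ZZ/p^j$ is determined by its reduction modulo $p$.
\end{proof}

\begin{alemma}\label{AGroup}
Let $G\in\CAlg_\QQ$, and suppose that the graded ring $\pi_*G$ admits the structure of a Hopf algebra. Then two $E_\infty$-maps from $G$ to a discrete $\QQ$-algebra $R$ which agree on $\pi_*G$ are homotopic.
\end{alemma}

\begin{proof}
Put $H=\pi_*G$ and resolve $G$ by free algebras. This expresses $\Map(G,R)$ as a totalisation. In characteristic zero, the homotopy of a free algebra is a free graded commutative algebra. So, over a given map $H\to R$, the groups $\pi^s\pi_t$ of Bousfield's obstruction theory \cite{Bo} are the Andr\'e--Quillen cohomology groups of $H$ with coefficients in shifts of $R$. It suffices to show that these vanish for $s>0$.

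Now $H$ is a filtered union of finitely generated Hopf subalgebras. Each of these is the tensor product of a smooth algebra and an exterior algebra, by Cartier's theorem and its extension to superalgebras \cite{Ma}. So the cotangent complex of $H$ is its module of K\"ahler differentials. For a Hopf algebra this module is free, which gives the required vanishing.
\end{proof}

\end{document}
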